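\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\vr}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\ba}{\mathbf a}
\newcommand{\ball}{\mathbf B}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Strictly singular operators]{Strictly singular operators on non-commutative $L_p$ spaces: all algebras and all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

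\begin{abstract}
Suppose an operator on a non-commutative $L_p$ space is not strictly singular. Must it fix a copy of $\ell_p$ or $\ell_2$? Can this copy, and its image, be taken complemented? We study these questions for arbitrary von Neumann algebras, and show that the first has a positive answer for operators from $L_p$ to $L_q$ for all $1\leq p,q\leq\infty$, except when $1<p<2$ and $q=\infty$, where it is known to fail. The main case is $p=1$: an operator from the predual of a von Neumann algebra into an arbitrary Banach space is strictly singular if and only if it fixes neither $\ell_1$ nor $\ell_2$. We determine the algebras for which the copy can be taken complemented. We also construct an operator on $L_1(0,1)$ which fixes $\ell_2$ but not $\ell_1$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $X$, $Y$, and $Z$ be Banach spaces. An operator $T\in B(X,Y)$ \emph{fixes} $Z$ if it is an isomorphism on a subspace of $X$ isomorphic to $Z$. It is \emph{strictly singular} if it fixes no infinite dimensional space. We ask which spaces $Z$ have to be tested when $X=L_p(\A)$ is the Haagerup $L_p$ space of a von Neumann algebra $\A$. Recall that $L_1(\A)=\A_*$ and $L_\infty(\A)=\A$, and that for semifinite $\A$ these are the usual tracial spaces \cite{PX}.

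Weis \cite{We} described the strictly singular operators on commutative $L_p$ spaces. Oikhberg and Spinu \cite[Theorem 2.6]{OS} extended his result as follows. Suppose $1<p<\infty$, $\A$ has a faithful normal finite trace, and $L_p(\A)$ has the Unconditional Subsequence Property (USP). If $T\in B(L_p(\A))$ is not strictly singular, then it is an isomorphism on a copy $E$ of $\ell_p$ or $\ell_2$, with both $E$ and $T(E)$ complemented. The same authors treated operators from $\A$ itself into any Banach space \cite{OS2}.

Recently Huang and Zhu \cite{HZ} proved that the USP holds whenever $1<p<\infty$, so this hypothesis can be dropped. They also showed that an operator on $\A_*$ which does not fix $\ell_2$ is Dunford--Pettis, and hence is strictly singular unless it fixes $\ell_1$. That argument uses lower $\ell_2$ estimates in the range space, as does the theorem of Flores, Hern\'andez, Kalton, and Tradacete \cite{FHKT} on Banach lattices. For $p=1$ we show that no assumption on the range is needed.

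\begin{theorem}\label{t:main}
Suppose $\A$ is a von Neumann algebra, $1\leq p\leq\infty$, and $Y$ is a Banach space. If $1<p<2$, suppose in addition that $Y=L_q(\B)$, where $\B$ is a von Neumann algebra and $1\leq q<\infty$. For $T\in B(L_p(\A),Y)$, the following are equivalent:
\begin{enumerate}
\item $T$ is not strictly singular.
\item $T$ is an isomorphism on a subspace $E$, isomorphic to $\ell_p$ or to $\ell_2$.
\end{enumerate}
\end{theorem}

For operators from $L_p(\A)$ to $L_q(\B)$, this leaves out only the pairs with $1<p<2$ and $q=\infty$. There the statement is false. Indeed, for $1<t<p<2<s<\infty$, \cite{FHKT} constructs an operator from $L_p(0,1)$ to $L_t(\ell_s)$ which is not strictly singular and fixes neither $\ell_p$ nor $\ell_2$, and $L_t(\ell_s)$ embeds into $\ell_\infty$. So the range of exponents in Theorem \ref{t:main} is optimal.

Our second result concerns complementation. By an algebra \emph{finite of type I} we mean a product of algebras $L_\infty(\mu_n)\otimes M_n$, with no bound on $n$.

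\begin{theorem}\label{t:compl}
In the setting of Theorem \ref{t:main}, suppose $T$ is not strictly singular.
\begin{enumerate}
\item $E$ can be chosen complemented, unless $p=1$, $\A$ is finite of type I and not atomic, and $Y$ is not weakly sequentially complete. For every such $\A$, there are $Y$ and $T$ for which it cannot.
\item If $Y=L_q(\B)$ with $1<q<\infty$, then $E$ can be chosen so that both $E$ and $T(E)$ are complemented, unless $q<p<2$.
\item For $p=1$ and $Y=L_1(\A)$, such a choice is possible for every $T$ if and only if $\A$ is either atomic, or finite of type I.
\end{enumerate}
\end{theorem}

Thus, for $1<p<\infty$, the conclusion of \cite[Theorem 2.6]{OS} holds for every von Neumann algebra, and (3) identifies the algebras for which it holds at $p=1$. The exception in (2) occurs already for commutative algebras, as noted in \cite{OS}. The reflexive case is short once \cite{HZ} and \cite{RX} are available, and the case $p=\infty$ is due to \cite{OS2}. Our main contribution is the case $p=1$ with an arbitrary range, for which we know no earlier proof even when $\A=L_\infty(0,1)$.

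The paper is organized as follows. Section \ref{s:refl} deals with $p>1$. In Section \ref{s:sub} we show that every subspace of $\A_*$ contains some $\ell_r$. In Section \ref{s:L1} we prove that an operator on $\A_*$ which fixes $\ell_r$, $1<r<2$, must fix $\ell_1$ (Theorem \ref{t:lr}), and that this fails for $r=2$ (Proposition \ref{p:example}). Section \ref{s:compl} contains the proof of Theorem \ref{t:compl}, and two applications to operator ideals.

Subspaces are closed and infinite dimensional. We write $\ball(X)$ for the unit ball of $X$, and $p'$ for the exponent conjugate to $p$. An \emph{$\ell_p$-basis} is a sequence equivalent to the unit vector basis of $\ell_p$. As in \cite{OS}, $u^\star$ is the adjoint of $u\in L_p(\A)$, while $^*$ refers to duality. The Haagerup trace is denoted by $\tr$.

\section{Non-commutative $L_p$: the case $p>1$}\label{s:refl}

For $1\leq p<\infty$, $L_p(\A)$ has type $\min\{p,2\}$ and cotype $\max\{p,2\}$, see \cite{PX}. We also use the following results, valid for every $\A$.
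\begin{itemize}
\item[(A)] If $2<p<\infty$, a subspace of $L_p(\A)$ is either Hilbertian and complemented, or contains a complemented copy of $\ell_p$ \cite[Theorem 0.2]{RX}.
\item[(B)] If $1\leq p<\infty$, every copy of $\ell_p$ in $L_p(\A)$ contains a complemented copy of $\ell_p$ \cite[Theorem 5.1]{RX}.
\item[(C)] Suppose $2<s<\infty$ and $1/t=1/2-1/s$. If $(u_n)\subset L_s(\A)$ is seminormalized, and $\|du_n\|_2+\|u_nd\|_2\to0$ for each $d\in L_t(\A)$, then $(u_n)$ has an almost disjoint subsequence, and hence a subsequence which is an $\ell_s$-basis \cite[Theorem 2.7]{RX}.
\item[(D)] A seminormalized weakly null sequence in $L_p(\A)$ has an unconditional subsequence if $1<p<\infty$, and a subsequence with a lower $\ell_2$ estimate if $p=1$ \cite{HZ}.
\end{itemize}
Note that if $T|_E$ is an isomorphism and $P$ is a projection onto $T(E)$, then $(T|_E)^{-1}PT$ is a projection onto $E$. In particular:

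\begin{lemma}\label{l:hilb}
Suppose $S\in B(H,Z)$ and $Q\in B(Z,H')$, where $H$ and $H'$ are Hilbert spaces. If $QS$ is not compact, then $S(H)$ contains a copy of $\ell_2$ complemented in $Z$.
\end{lemma}

\begin{proof}
$QS$ is bounded below on a separable subspace $G\subset H$. Then $Q$ is an isomorphism on $S(G)$, and $QS(G)$ is complemented in $H'$.
\end{proof}

\begin{lemma}\label{l:l2}
\begin{enumerate}
\item For $1<q<\infty$, every copy of $\ell_2$ in $L_q(\B)$ contains a complemented copy of $\ell_2$.
\item For $1\leq q\leq2$, a non-compact operator $S$ from a Hilbert space to $L_q(\B)$ is not strictly singular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $q>2$, use (A). For $q<2$ we argue as in \cite{OS}. Let $(y_n)$ be an $\ell_2$-basis, with bounded biorthogonal functionals $v_n\in L_{q'}(\B)$. Passing to a subsequence and subtracting the weak limit, we may assume that $(v_n)$ is weakly null. By (D) and type $2$, a subsequence of $(v_n)$ has an upper $\ell_2$ estimate. The corresponding operator $y\mapsto(v_n(y))\in\ell_2$ is not compact on the span of $(y_n)$, so Lemma \ref{l:hilb} applies.

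(2) Take an orthonormal sequence $(h_n)$ with $\inf\|Sh_n\|>0$. By (D), together with cotype $2$ if $q>1$, a subsequence of $(Sh_n)$ has a lower $\ell_2$ estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} for $p>1$]
Only $(1)\Rightarrow(2)$ needs proof. For $p=\infty$, \cite[Theorem 4.1]{OS2} states that $T$ is an isomorphism on a complemented copy of $\ell_\infty$ or $\ell_2$. For $2<p<\infty$ use (A), while $p=2$ is trivial.

Let $1<p<2$, and suppose $T$ is an isomorphism on a subspace $X$. If $q>2$, then $T(X)$ has cotype $2$, so it is Hilbertian by (A). Assume $q\leq2$. By (D), $X$ contains a normalized weakly null unconditional sequence $(x_n)$. Pull back norming functionals of the vectors $Tx_n$, pass to a subsequence, and subtract the weak limit. This gives a weakly null sequence $(u_n)\subset2T^*(\ball(Y^*))$ with $\inf|u_n(x_n)|>0$. Let $1/t=1/2-1/p'$, and for $d\in L_t(\A)$ define
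$$
V_d:L_{p'}(\A)\to L_2(\A)\oplus_2L_2(\A),\qquad V_du=(du,ud).
$$

If $\|V_du_n\|\not\to0$ for some $d$, then $V_dT^*$ is not compact, and neither is $TV_d^*$. By Lemma \ref{l:l2}(2), $TV_d^*$ fixes $\ell_2$, hence so does $T$.

Otherwise, by (C), we may assume that $(u_n)$ is an $\ell_{p'}$-basis. Averaging over signs and using unconditionality, we get
$$
\Big|\sum_n a_nb_nu_n(x_n)\Big|
=\Big|\mathrm{Ave}_{\vr_n=\pm1}\Big(\sum_n\vr_nb_nu_n\Big)\Big(\sum_n\vr_na_nx_n\Big)\Big|
\leq C\|b\|_{p'}\Big\|\sum_na_nx_n\Big\| .
$$
So $(x_n)$ has a lower $\ell_p$ estimate. By type $p$, it is an $\ell_p$-basis.
\end{proof}

\section{Subspaces of non-commutative $L_1$}\label{s:sub}

This section is devoted to the proof of the following result.

\begin{theorem}\label{t:aldous}
Every subspace of $L_1(\A)$ contains a copy of $\ell_r$, for some $r\in[1,2]$.
\end{theorem}

For commutative $\A$ this is a theorem of Aldous \cite{Al}, extended to stable spaces by Krivine and Maurey \cite{KM}. However, $L_1(\A)$ need not be stable \cite{Ma}. Copies of $\ell_r$ in subspaces of non-commutative $L_p$ spaces are the subject of Theorem D in one version of a preprint of Gao and Huang \cite{GH}. They work with pairs consisting of a number and a positive operator, and use Krivine's dilation argument. We use both devices, and claim no priority for Theorem \ref{t:aldous}. Since their theorem does not appear in every version of the preprint, we give a complete proof. The Baire category step is modelled on \cite{KM}, with a transfinite sequence of spreading models taking the place of stability.

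\subsection{A modular for an unconditional sequence}

Let $X\subset L_1(\A)$ be a subspace not containing $\ell_1$. We may assume that $X$ is separable, and then that $\A_*$ is separable. By the theorem of Junge and Parcet \cite[Theorem A]{JP}, there are $q>1$, $d\in L_1(\A)_+$, and a bounded operator $U:X\to L_q(\A)$, so that
$$
x=d^{1-1/q}(Ux)+(Ux)d^{1-1/q}\qquad(x\in X).
$$
Fix an integer $b\geq2$ for which $p=2b/(2b-1)$ is less than $q$. The map $x\mapsto(d^{1/p-1/q}Ux,\,(Ux)d^{1/p-1/q})$ embeds $X$ into $L_p(\A\oplus\A)$. Changing notation, we assume from now on that $X\subset L_p(\A)$ and $p'=2b$. By (D), $X$ contains a seminormalized unconditional basic sequence $(x_n)_{n<\omega}$.

For a set $I$, let $c_{00}(I)$ be the space of finitely supported real vectors on $I$, with unit vectors $e_i$. For $a\in c_{00}(\omega)$, let $D(a)$ be the set of pairs $(c,w)\in\R\times L_b(\A)_+$ such that
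$$
c=\re\sum_na_n\tr(x_nu_n),\qquad w\geq\sum_n(u_n^\star u_n+u_nu_n^\star)
$$
for some finitely supported family $(u_n)\subset L_{2b}(\A)$. This set is convex and contains $(0,0)$. If $a$ and $a'$ are disjointly supported, then $D(a+a')=D(a)+D(a')$. Put
$$
N(a)=\sup\{c:(c,w)\in D(a),\ \|w\|_b\leq1\}.
$$
This is a lattice norm. By the dual form of the non-commutative Khintchine inequality (\cite{LPP}, and \cite{JX} for Haagerup spaces), $N(a)$ is equivalent to $\|\sum a_nx_n\|_p$. Rescaling the vectors $x_n$, we assume that $N(e_n)=1$. By homogeneity,
\begin{equation}\label{eq:cw}
c\leq N(a)\|w\|_b^{1/2}\qquad\text{for }(c,w)\in D(a).
\end{equation}

Let $K=\ball(L_{b'}(\A))_+$, a separable and weakly compact convex set. For $\varphi\in K$, define
$$
F_a(\varphi)=\sup\{c-\tr(\varphi w)-\|w\|_b^b:(c,w)\in D(a)\}\geq0 .
$$
Only pairs with $\|w\|_b^b\leq c$ matter here, and by \eqref{eq:cw} they satisfy $\|w\|_b\leq1+N(a)$. Hence, on $N$-bounded sets, $F_a(\varphi)$ is bounded, and Lipschitz in $(a,\varphi)$. It is convex in $\varphi$, and therefore weakly lower semicontinuous in $\varphi$. Moreover,
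\begin{equation}\label{eq:F}
N(a)\leq F_a(\varphi)+2,\qquad\text{and}\qquad F_{a+a'}\leq F_a+F_{a'}\ \text{ for disjointly supported }a,a'.
\end{equation}
The first inequality is immediate. The second follows from the standard inequality $\|w+w'\|_b^b\geq\|w\|_b^b+\|w'\|_b^b$ for positive $w,w'$.

The next lemma is close to a trace inequality from \cite{JP}.

\begin{lemma}\label{l:words}
For $v,w\in L_b(\A)_+$, we have
$\|v+w\|_b^b\leq\|v\|_b^b+2^b\big(\tr(v^{b-1}w)+\|w\|_b^b\big)$.
\end{lemma}

\begin{proof}
For $0\leq n\leq b-1$, set
$$
f(n)=\|w^{1/2}v^nw^{1/2}\|_{b/(n+1)}=\|v^{n/2}w^{1/2}\|_{2b/(n+1)}^2 .
$$
H\"older's Inequality gives $f(n)^2\leq f(n-1)f(n+1)$. Also $f(0)=\|w\|_b$ and $f(b-1)=\tr(v^{b-1}w)$. Hence $f(n)\leq\mu^{(n+1)/b}$, where $\mu=\max\{f(0)^b,f(b-1)\}$. Expand $\tr((v+w)^b)$ into words. Each word other than $v^b$ has the same trace as a product $\prod_i(w^{1/2}v^{n_i}w^{1/2})$ with $\sum_i(n_i+1)=b$. By H\"older's Inequality again, this trace is at most $\mu$ in modulus.
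\end{proof}

We shall combine this with an elementary fact. Suppose $s_j,\alpha_j,\beta_j\geq0$, $s_0=0$, and $s_j^b\leq s_{j-1}^b+2^b(s_{j-1}^{b-1}\alpha_j+\beta_j)$ for $1\leq j\leq m$. Then $M=\max_js_j$ satisfies $M^b\leq2^b(M^{b-1}\sum\alpha_j+\sum\beta_j)$, and so
\begin{equation}\label{eq:rec}
s_m\leq2^{b+1}\Big(1+\sum_j(\alpha_j+\beta_j)\Big).
\end{equation}

Below, limits of bounded maps into $L_b(\A)$ or $L_{b'}(\A)$ are taken in the weak topology.

\begin{lemma}\label{l:select}
Suppose $\V$ is an ultrafilter on $c_{00}(\omega)$ with $\lim_\V N<\infty$, and let $F(\varphi)=\lim_{z\to\V}F_z(\varphi)$. For each $\vr>0$ there is a bounded map $z\mapsto(c(z),w(z))\in D(z)$ with
$$
\lim_\V c-\big\|\lim_\V w\big\|_b-\lim_\V\|w\|_b^b\geq\min_KF-\vr .
$$
\end{lemma}

\begin{proof}
The bounded maps $\xi=(c,w)$ with $\xi(z)\in D(z)$ for all $z$ form a convex set. The function
$$
\Theta(\xi,\varphi)=\lim_\V c-\tr\big(\varphi\lim_\V w\big)-\lim_\V\|w\|_b^b
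$$
is concave in $\xi$, and is affine and weakly continuous in $\varphi\in K$. For fixed $\varphi$, choose $\xi(z)$ nearly optimal for $F_z(\varphi)$ when $N(z)\leq1+\lim_\V N$, and $\xi(z)=(0,0)$ otherwise. This shows that $\sup_\xi\Theta(\xi,\varphi)\geq F(\varphi)$. By the Minimax Theorem, $\sup_\xi\min_\varphi\Theta\geq\min_KF$. Since $\lim_\V w$ is positive, $\min_\varphi\Theta(\xi,\varphi)$ is the left hand side of the desired inequality.
\end{proof}

\subsection{Transfinite spreading models}

We now extend $N$ and $F$ to $c_{00}(\omega_1)$. Fix a free ultrafilter $\U$ on $\N$. For each countable limit ordinal $\gamma\geq\omega$ we choose below, by recursion, vectors $y_{\gamma,k}\in c_{00}(\gamma)$ ($k\in\N$) of norm one, whose supports are successive and tend to $\gamma$. For $\alpha=\gamma+n$ ($n<\omega$), let $\sigma_{\alpha,k}$ be the linear map which sends $e_\alpha$ to $y_{\gamma,k}$, and leaves all other unit vectors unchanged.

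To each tuple $\ba=(a_1,\ldots,a_m)\in c_{00}(\omega_1)^m$ we attach an ultrafilter on $c_{00}(\omega)^m$, and write $\lim_\ba$ for limits along it. If $\ba\in c_{00}(\omega)^m$, the ultrafilter is principal. Otherwise, let $\alpha$ be the largest ordinal in the supports of the $a_j$, and set
\begin{equation}\label{eq:lim}
\lim_\ba f=\lim_{k\to\U}\ \lim_{\sigma_{\alpha,k}\ba}f
\end{equation}
for every map $f$ into a compact Hausdorff space. The following properties are proved by induction on $\alpha$.
\begin{itemize}
\item[(U1)] If $L$ forms a tuple of prescribed linear combinations of the entries of a tuple, then $\lim_\ba f\circ L=\lim_{L\ba}f$. Indeed, $L$ commutes with $\sigma_{\alpha,k}$, and if $\alpha$ does not occur in $L\ba$, then $\sigma_{\alpha,k}L\ba=L\ba$.
\item[(U2)] If the entries of $\ba$ are disjointly supported, then its ultrafilter is concentrated on disjointly supported tuples. Indeed, $\sigma_{\alpha,k}\ba$ is disjointly supported for large $k$.
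\item[(U3)] Suppose the entries of $\ba$ are disjointly supported. Let $g$ and $h$ be bounded maps into $L_{b'}(\A)$ and $L_b(\A)$, which depend on disjoint sets of entries. Then
$$
\lim_\ba\tr(gh)=\tr\big(\lim_\ba g\cdot\lim_\ba h\big).
$$
Indeed, $\alpha$ occurs in only one entry. By (U1), one of the factors $\lim_{\sigma_{\alpha,k}\ba}g$ and $\lim_{\sigma_{\alpha,k}\ba}h$ does not depend on $k$, and the other converges weakly.
\item[(U4)] If $\ba$ is supported in $[\gamma,\gamma+\omega)$, its ultrafilter is unchanged when the union of the supports is moved within this interval by an increasing map. Indeed, \eqref{eq:lim} yields the same iterated limit.
\end{itemize}
Define $N(a)=\lim_aN$ and $F_a(\varphi)=\lim_{z\to a}F_z(\varphi)$. By induction, $N$ is a lattice norm with $N(e_\alpha)=1$. By (U1) and (U2), the inequalities \eqref{eq:F} remain true, as do the boundedness, convexity, and Lipschitz properties of $F$.

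It remains to choose $y_{\gamma,k}$. If $\gamma$ is not of the form $\lambda+\omega$ with $\lambda\geq\omega$ a limit ordinal, take $y_{\gamma,k}=e_{\gamma_k}$, where $\gamma_k\uparrow\gamma$. If $\gamma=\lambda+\omega$, we use Krivine's dilation in the form given by Lemberg \cite{Le}. By (U4), the norm on $c_{00}([\lambda,\gamma))$ induces a spreading lattice norm $N$ on $c_{00}(I)$, for every linearly ordered set $I$. For $I=\mathbb Q\cap[0,1)$, consider the operator
$$
\Delta e_t=e_{t/2}+e_{(t+1)/2}.
$$
It satisfies $N(v)\leq N(\Delta v)\leq2N(v)$ and $|\Delta v|=\Delta|v|$. On the complexified completion, $\Delta$ has an approximate eigenvalue, namely any boundary point of its spectrum. Taking moduli, we find $\rho_\lambda\in[1,2]$ and normalized $v_k\in c_{00}(I)$ with
\begin{equation}\label{eq:eigen}
N(\Delta v_k-\rho_\lambda v_k)\to0 .
\end{equation}
Let the vectors $y_{\gamma,k}$ be order preserving copies of the $v_k$, placed successively in $[\lambda,\gamma)$. This completes the recursion.

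The next estimate does not depend on how the supports are interlaced. This is what replaces stability.

\begin{lemma}\label{l:key}
There is a constant $C_0$, depending only on $b$, with the following property. If $a_1,\ldots,a_m\in c_{00}(\omega_1)$ are disjointly supported and $N(\sum_ja_j)\leq5$, then $\sum_j\min_KF_{a_j}\leq C_0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:select} to the ultrafilter of $a_j$, with $\vr=1/m$. We obtain maps $c_j,w_j$, which we view as functions of the $j$-th entry of a tuple. Let $\ba=(a_1,\ldots,a_m)$ and $S_j=w_1+\ldots+w_j$, and put
$$
s_j=\lim_\ba\|S_j\|_b,\quad \alpha_j=\big\|\lim_\ba w_j\big\|_b,\quad \beta_j=\lim_\ba\|w_j\|_b^b,\quad \Sigma=\sum_j(\alpha_j+\beta_j).
$$
By (U3), $\lim_\ba\tr(S_{j-1}^{b-1}w_j)\leq s_{j-1}^{b-1}\alpha_j$. Thus Lemma \ref{l:words} and \eqref{eq:rec} give $s_m\leq2^{b+1}(1+\Sigma)$. By (U1), (U2), the additivity of $D$, and \eqref{eq:cw},
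$$
\sum_j\min_KF_{a_j}-1+\Sigma\leq\lim_\ba\sum_jc_j\leq5s_m^{1/2}\leq1+\Sigma+25\cdot2^{b-1}.
$$
So $C_0=2+25\cdot2^{b-1}$ works.
\end{proof}

\subsection{Finding $\ell_r$}

\begin{proof}[Proof of Theorem \ref{t:aldous}]
The \emph{profile} of $a\in c_{00}(\omega_1)$ is the function $P_a(t,\varphi)=F_{ta}(\varphi)$ on $(0,\infty)\times K$. Let $\cC_\beta$ be the pointwise closure of the set of profiles of vectors $a$ supported in $[\beta,\omega_1)$, with $3<N(a)<4$. By equicontinuity, these are non-empty closed subsets of a single compact metrizable space. They decrease with $\beta$, so there is a countable limit ordinal $\lambda\geq\omega$ such that $\cC_\beta=\cC_\lambda$ for every $\beta\geq\lambda$. Write $\cC=\cC_\lambda$ and $\rho=\rho_\lambda$. By \eqref{eq:F},
\begin{equation}\label{eq:low}
P(1,\varphi)\geq1\qquad(P\in\cC,\ \varphi\in K).
\end{equation}

\emph{Step 1: approximation.} Let $\gamma\geq\omega$ be a countable limit ordinal, and $V$ an open neighborhood of some $P\in\cC_\gamma$. We claim that there are scalars $t_1,\ldots,t_l$ with the following property: for each $k_0$ there are distinct $k_1,\ldots,k_l\geq k_0$, so that
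\begin{equation}\label{eq:approx}
a=\sum_{j=1}^lt_jy_{\gamma,k_j}\quad\text{satisfies}\quad 3<N(a)<4\ \text{ and }\ P_a\in V.
\end{equation}
Start with a vector supported in $[\gamma,\omega_1)$ which satisfies these two open conditions. If its largest index $\alpha$ is at least $\gamma+\omega$, apply $\sigma_{\alpha,k}$ with a suitable large $k$. By \eqref{eq:lim} we can preserve both conditions, and the support stays in $[\gamma,\omega_1)$. The largest index decreases, so after finitely many steps we reach a vector $\sum_{j\leq l}t_je_{\gamma+n_j}$. Applying \eqref{eq:lim} $l$ more times proves the claim.

\emph{Step 2: dilation.} Use Step 1 with $\gamma=\lambda+\omega$ and $P\in\cC=\cC_\gamma$. The vector $a$ in \eqref{eq:approx} is supported in $[\lambda,\gamma)$, hence $P_a\in\cC$. It is an order preserving copy of the vector $\tilde a=\sum_jt_j\,e_{k_j}\otimes v_{k_j}$ on the lexicographically ordered set $\N\times(\mathbb Q\cap[0,1))$. Let $\Delta$ act on the second coordinate. Then $\Delta^n\tilde a$ is a sum of $2^n$ disjointly supported order preserving copies of $a$. The scalars $t_j$ are fixed, so by \eqref{eq:eigen}, for each $n$,
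$$
N(\rho^{-n}\Delta^n\tilde a-\tilde a)\to0\qquad\text{as }k_0\to\infty .
$$
By (U4), we may move any finite number of these vectors into $[\lambda,\gamma)$, and each copy of $a$ then has profile $P_a$.

For $n=1$, \eqref{eq:F} and the Lipschitz property give $P_a(t,\varphi)\leq2P_a(t/\rho,\varphi)+o(1)$. As $V$ is arbitrary,
\begin{equation}\label{eq:mono}
P(t,\varphi)\leq2P(t/\rho,\varphi)\qquad(P\in\cC,\ t>0,\ \varphi\in K).
\end{equation}
For any $n$ and for large $k_0$, Lemma \ref{l:key} gives $2^n\min_KP_a(\rho^{-n},\cdot)\leq C_0$. Consequently the relatively open set
$$
O_n=\{P\in\cC:\ 2^nP(\rho^{-n},\varphi)<C_0+1\text{ for some }\varphi\in K\}
$$
is dense in $\cC$. By Baire's Theorem, there exists $P\in\bigcap_nO_n$. Let $\varphi_n$ witness that $P\in O_n$, and let $\varphi_\infty$ be a weak cluster point of $(\varphi_n)$. By \eqref{eq:low}, \eqref{eq:mono}, and weak lower semicontinuity,
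\begin{equation}\label{eq:two}
2^{-i}\leq\min_KP(\rho^{-i},\cdot)\leq P(\rho^{-i},\varphi_\infty)\leq(C_0+1)2^{-i}\qquad(i\geq0).
\end{equation}
This forces $\rho>1$. Define $r\in[1,\infty)$ by $\rho^r=2$.

\emph{Step 3: extraction.} By Step 1 with $\gamma=\omega$, there is a block sequence $(z_n)_{n\geq1}$ in $c_{00}(\omega)$, with $3<N(z_n)<4$ and $P_{z_n}\to P$. For each $i\geq0$, apply Lemma \ref{l:select} to the image of $\U$ under $n\mapsto\rho^{-i}z_n$, with $\vr=2^{-i-2}$. We get pairs $(c_{n,i},w_{n,i})\in D(\rho^{-i}z_n)$. Let $\bar w_i=\lim_{n\to\U}w_{n,i}$. Using \eqref{eq:two}, select a subsequence inductively and relabel it, so that for $0\leq i\leq n$,
\begin{align*}
F_{\rho^{-i}z_n}(\varphi_\infty)&\leq(C_0+2)2^{-i},\\
c_{n,i}&\geq2^{-i-1}+\|\bar w_i\|_b+\|w_{n,i}\|_b^b,\\
\tr(v^{b-1}w_{n,i})&\leq\|v\|_b^{b-1}\|\bar w_i\|_b+2^{-n}.
\end{align*}
Here $v$ runs over the finitely many sums of distinct terms $w_{l,j}$ with $j\leq l<n$. At each step, these conditions hold on a set of indices belonging to $\U$.

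Consider a finite sum $z=\sum_{n\in A}\rho^{-i(n)}z_n$ with $0\leq i(n)\leq n$, and set $\Lambda=\sum_{n\in A}2^{-i(n)}$. The first condition and \eqref{eq:F} give
$$
N(z)\leq2+(C_0+2)\Lambda .
$$
Let $\Sigma=\sum_{n\in A}(\|\bar w_{i(n)}\|_b+\|w_{n,i(n)}\|_b^b)$. The third condition, Lemma \ref{l:words}, and \eqref{eq:rec} give $\|\sum_{n\in A}w_{n,i(n)}\|_b\leq2^{b+1}(2+\Sigma)$. By the second condition and \eqref{eq:cw},
$$
\Lambda/2+\Sigma\leq N(z)\big(2^{b+1}(2+\Sigma)\big)^{1/2}.
$$
Hence $N(z)\geq2^{-3-(b+1)/2}$ whenever $\Lambda\geq1/2$.

Now let $(t_n)$ be finitely supported. If $\sum|t_n|^r=1$, round each non-zero $|t_n|^r$ up to the nearest $2^{-i(n)}$ with $0\leq i(n)\leq n$. Then $\Lambda\leq3$. If $\sum|t_n|^r=2$, discard the terms with $|t_n|^r<2^{-n}$, and round the others down. Then $\Lambda\geq1/2$. As $N$ is a lattice norm, $(z_n)$ is an $\ell_r$-basis, and so is the corresponding block sequence of $(x_n)$. Finally, $r\leq2$ because $X$ has cotype $2$.
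\end{proof}

\section{Operators on non-commutative $L_1$}\label{s:L1}

\subsection{Operators fixing $\ell_r$}

The main result of this section is:

\begin{theorem}\label{t:lr}
Suppose $Y$ is a Banach space, and $1<r<2$. If $T\in B(L_1(\A),Y)$ fixes $\ell_r$, then it fixes $\ell_1$.
\end{theorem}

Together with Theorem \ref{t:aldous}, this proves Theorem \ref{t:main} for $p=1$. For operators from $L_p(0,1)$ to itself, $1<p<2$, a related result is due to Johnson and Schechtman \cite{JS}.

We need two lemmas. The first is a form of Pisier's factorization theorem \cite{Pi}, and we include its proof.

\begin{lemma}\label{l:pisier}
Suppose $X\subset L_1(\A)$ is isomorphic to $\ell_r$, $1<r<2$. There exist a Hilbert space $H$ and $J\in B(H,L_1(\A))$ with the following property. For each $\eta>0$ there is $C_\eta$ such that, for all $x\in\ball(X)$ and $k\in\N$, we can write
$$
2^{-k/r}x=2^{-k}g+2^{-k/2}Jh,\qquad\|g\|\leq C_\eta,\quad\|h\|\leq\eta .
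$$
\end{lemma}

\begin{proof}
Let $s=r'$, and let $R:\A\to X^*$ be the restriction map. Call a finite family $(u_i)\subset\A$ admissible if $\|\sum\pm u_i\|\leq1$ for all choices of signs. As $X^*$ has cotype $s$, the supremum $C$ of $(\sum\|Ru_i\|^s)^{1/s}$ over admissible families is finite. Choose admissible families $(u_i^k)_i$ and vectors $x_i^k\in X$, with $\sum_i\|x_i^k\|^r\leq1$ and $\sum_ix_i^k(u_i^k)\to C$. Define
$$
\Phi(v,w)=C^{-1}\lim_{k\to\U}\sum_ix_i^k(vu_i^kw)\qquad(v,w\in\A).
$$
Then $|\Phi(v,w)|\leq\|v\|\|w\|$ and $\Phi(\one,\one)=1$. So $\Phi(\cdot,\one)$ and $\Phi(\one,\cdot)$ are states. Denote their sum by $\psi$.

Let $e$ be a projection, and $v=\one+(\exp(it)-1)e$. Expanding the inequality $\re\Phi(v,v)\leq1$ to second order in $t$, we get $\re\Phi(e,e)\geq-\psi(e)/2$. Thus $\re\Phi(e^\perp,e^\perp)\geq1-3\psi(e)/2$. The family consisting of $e$ and the elements $e^\perp u_i^ke^\perp$ is admissible. Therefore
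$$
\|Re\|^s\leq C^s\big(1-|\Phi(e^\perp,e^\perp)|^s\big)\leq\tfrac32sC^s\psi(e).
$$
A self-adjoint contraction $u$ equals $\int_0^1(\chi_{(t,\infty)}(u)-\chi_{(-\infty,-t)}(u))\,dt$, and $\psi$ is at most $\psi(u^2)/t^2$ on each of these projections. Since $\theta=2/s<1$, integration gives $\|Ru\|\leq C_1\psi(u^2)^{1/s}$. Put $|u|_\psi=\psi(u^\star u+uu^\star)^{1/2}$. Passing to real and imaginary parts, we obtain, for all $u\in\A$ and $t>0$,
$$
\|Ru\|\leq C_2\|u\|^{1-\theta}|u|_\psi^\theta\leq C_2\big(t^\theta\|u\|+t^{\theta-1}|u|_\psi\big).
$$

Let $j$ be the canonical map from $\A$ to the Hilbert space defined by $|\cdot|_\psi$, and let $H$ be the dual of that space. Set $J=\pi j^*$, where $\pi:\A^*\to\A_*$ is the contractive projection onto the normal part. By the Hahn--Banach Theorem, followed by an application of $\pi$, each $x\in\ball(X)$ equals $g_0+Jh_0$, with $\|g_0\|\leq C_2t^\theta$ and $\|h_0\|\leq C_2t^{\theta-1}$. Take $t=L2^{-k/2}$, where $C_2L^{\theta-1}=\eta$. Since $1/r+\theta/2=1$, the lemma holds with $C_\eta=C_2L^\theta$.
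\end{proof}

The second lemma is a variant of Knaust's theorem on array convergence \cite{Kn}.

\begin{lemma}\label{l:array}
Suppose $(y_{k,n})_{k<n}$ is a bounded array in $Y$, and every sequence of its terms has a weakly Cauchy subsequence. Then there is an infinite set $M\subset\N$ such that, for each $y^*\in Y^*$,
$$
\lim_{k\in M}\ \sup\{|y^*(y_{k,n}-y_{k,n'})|:n,n'\in M,\ n,n'>k\}=0 .
$$
\end{lemma}

\begin{proof}
We may assume that $Y$ is separable. To an infinite set $L=\{l_1<l_2<\ldots\}$, associate the sequence $(y_{l_{2m-1},l_{2m}})_m$. The sets $L$ for which this sequence is not weakly Cauchy form an analytic family. By Silver's theorem \cite{Si}, there is an infinite $M$ such that either all, or none, of its infinite subsets lie in this family. The hypothesis excludes the first option.

If the conclusion fails for some $y^*$, there are $\delta>0$ and $k_1<n_1,n_1'<k_2<n_2,n_2'<\ldots$ in $M$, with $|y^*(y_{k_m,n_m}-y_{k_m,n_m'})|>\delta$. Choose $n_m''\in\{n_m,n_m'\}$ inductively, so that consecutive values of $y^*(y_{k_m,n_m''})$ differ by more than $\delta/2$. This contradicts the choice of $M$.
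\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lr}]
Suppose $T$ does not fix $\ell_1$. If $(g_n)$ is bounded and $(Tg_n)$ is an $\ell_1$-basis, then $(g_n)$ is an $\ell_1$-basis too. So, by Rosenthal's $\ell_1$ theorem, the image of every bounded sequence has a weakly Cauchy subsequence.

Let $(x_n)$ be a normalized $\ell_r$-basis in $L_1(\A)$. We show that $T$ is not bounded below on its closed span $X$. Take $J$ from Lemma \ref{l:pisier}, fix $\eta>0$, and write
$$
2^{-k/r}x_n=2^{-k}g_{k,n}+2^{-k/2}Jh_{k,n},\qquad\|g_{k,n}\|\leq C_\eta,\quad\|h_{k,n}\|\leq\eta .
$$
Apply Lemma \ref{l:array} to $y_{k,n}=Tg_{k,n}$. Choose $k_1<k_2<\ldots$ in $M$, with $k_m>m$. For each $m$, choose a set $A_m$ of $2^{k_m}$ pairs $(n,n')$ of elements of $M\cap(k_m,\infty)$, in such a way that no integer is used twice, in the same set or in different ones. The functions
$$
\phi_m(y^*)=\max_{(n,n')\in A_m}|y^*(y_{k_m,n}-y_{k_m,n'})|
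$$
are uniformly bounded and weak$^*$ continuous on $\ball(Y^*)$, and tend to $0$ pointwise. Hence they are weakly null in $C(\ball(Y^*))$. By Mazur's Theorem, some finite convex combination satisfies $\sum_m\mu_m\phi_m\leq\eta$ on $\ball(Y^*)$.

Let $B_m\subset A_m$ consist of $\lfloor\mu_m2^{k_m}\rfloor$ pairs. Then $\Lambda=\sum_m2^{-k_m}|B_m|$ lies in $[1/2,1]$. For signs $\vr_n$, consider
$$
z=\sum_m\sum_{(n,n')\in B_m}\vr_n2^{-k_m/r}(x_n-x_{n'})=g+Jh,
$$
where
$$
g=\sum_m\sum_{B_m}\vr_n2^{-k_m}(g_{k_m,n}-g_{k_m,n'}),\qquad
h=\sum_m\sum_{B_m}\vr_n2^{-k_m/2}(h_{k_m,n}-h_{k_m,n'}).
$$
For every choice of signs,
$$
\|Tg\|\leq\sup_{y^*\in\ball(Y^*)}\sum_m2^{-k_m}|B_m|\phi_m(y^*)\leq\eta .
$$
By the parallelogram law, some choice of signs gives $\|h\|\leq2\eta\Lambda^{1/2}\leq2\eta$. Then $\|Tz\|\leq\eta(1+2\|TJ\|)$, while the coefficients of $z$ have $\ell_r$ norm $(2\Lambda)^{1/r}\geq1$. Since $J$ does not depend on $\eta$, $T$ is not bounded below on $X$.
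\end{proof}

\subsection{An operator fixing $\ell_2$, but not $\ell_1$}

An operator from $L_1(0,1)$ to a weakly sequentially complete space is strictly singular unless it fixes $\ell_1$. Indeed, it is then weakly compact, and $L_1(0,1)$ has the Dunford--Pettis Property. For general range spaces this is false, so Theorem \ref{t:lr} does not extend to $r=2$.

\begin{proposition}\label{p:example}
There is an operator from $L_1(0,1)$ to a separable $C(\Omega)$ space which does not fix $\ell_1$, and is an isomorphism on the span of the Rademacher functions $(r_n)$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of real sequences $a=(a_n)_{n\geq1}$ with $a_n\in4^{-n}\mathbb Z$ and $\sum a_n^2\leq1$. It is a closed subset of a product of finite sets. Fix $a\in\Omega$, and put $t_n=\sum_{i\leq n}a_i^2$. For a closed dyadic interval $I\subset[0,1]$, let $S_{I,n}$ be the sum of $a_ir_i$ over those $i\leq n$ for which $[t_{i-1},t_i]\subset I$. Let $\nu$ be the first time $n$ at which $|S_{I,n}|>3|I|^{1/8}$ for some $I$. Since $\int S_{I,n}^4\leq3|I|^2$, Doob's inequality gives
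$$
\mathbb P(\nu<\infty)\leq\sum_I\frac{3|I|^2}{81|I|^{1/2}}=\frac1{27}\sum_{l\geq0}2^{-l/2}<\frac12 .
$$
The increments of $S_{I,n}$ do not exceed $|I|^{1/2}$, so $|S_{I,n\wedge\nu}|\leq4|I|^{1/8}$.

Consider the martingale $u_{a,n}=\sum_{i\leq n\wedge\nu}a_ir_i$. Taking $I=[0,1]$, we see that $\|u_{a,n}\|_\infty\leq4$. For each $l$, some dyadic interval $I$ of length $2^{-l}$ contains all $t_n$ from some index $m$ on. Then, for $n\geq m$,
$$
|u_{a,n}-u_{a,m}|=|S_{I,n\wedge\nu}-S_{I,m\wedge\nu}|\leq8\cdot2^{-l/8}.
$$
Thus $u_{a,n}$ converges \emph{in the norm of $L_\infty$} to a function $u_a$. Since $u_{a,n}$ depends only on $a_1,\ldots,a_n$, there are countably many functions $u_{a,n}$ in all. Hence $\{u_a:a\in\Omega\}$ is norm separable.

Define $(Tf)(a)=\int fu_a$. If $f$ is a function of $r_1,\ldots,r_n$, then $(Tf)(a)=\int fu_{a,n}$ is continuous in $a$. By density, $T$ maps $L_1(0,1)$ boundedly into $C(\Omega)$. By the separability just proved, every bounded sequence $(f_j)$ has a subsequence for which $Tf_j$ converges pointwise on $\Omega$, and so is weakly Cauchy. Therefore $T$ does not fix $\ell_1$.

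Finally, $\int r_nu_a=a_n\mathbb P(\nu\geq n)$. Given a real unit vector $\beta\in\ell_2$, obtain $a\in\Omega$ by rounding each $\beta_n$ towards $0$. Then
$$
\Big(T\sum_n\beta_nr_n\Big)(a)\geq\frac12\sum_na_n\beta_n\geq\frac12\Big(1-\sum_n4^{-n}\Big)=\frac13 .
$$
As $T$ preserves real and imaginary parts, it is an isomorphism on the complex span of $(r_n)$ as well.
\end{proof}

\section{Complementation and operator ideals}\label{s:compl}

\begin{lemma}\label{l:perturb}
Suppose $\A$ is not finite of type I. Then $L_1(\A)$ contains a complemented copy of $\ell_2$. Moreover, any $T\in B(L_1(\A),Y)$ which fixes $\ell_2$ is an isomorphism on a complemented copy of $\ell_2$.
\end{lemma}

\begin{proof}
There are a normal state $\psi$, and a sequence $(v_n)\subset\A$ with an upper $\ell_2$ estimate, so that $\psi(v_n^\star v_m)=\delta_{nm}$. Indeed, if $\A$ is not finite, take partial isometries with orthogonal ranges and a common initial projection, and a state supported by that projection. Otherwise $\A$ has a summand of type II$_1$, and we take anticommuting symmetries and a normal tracial state on that summand. The formulas $Se_n=\psi(v_n^\star\,\cdot)$ and $Qx=(x(v_n))_n$ define bounded operators $S:\ell_2\to L_1(\A)$ and $Q:L_1(\A)\to\ell_2$, with $QS=I$.

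Suppose $W:\ell_2\to L_1(\A)$ is such that $TW$ is bounded below. For small $t>0$, $T(W+tS)$ is bounded below as well. The operators $QW$ and $Q(W+tS)=QW+tI$ cannot both be compact. Apply Lemma \ref{l:hilb} to $W$ or to $W+tS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:compl}]
(1) For $p=\infty$ this is part of \cite[Theorem 4.1]{OS2}. For $1<p<\infty$, use (B) and Lemma \ref{l:l2}(1). Let $p=1$. If $T$ fixes $\ell_1$, use (B). Otherwise $T$ fixes $\ell_2$, and Lemma \ref{l:perturb} settles the case when $\A$ is not finite of type I.

Suppose $\A$ is finite of type I. Then $L_1(\A)$ has the Dunford--Pettis Property \cite{Bu}. If $Y$ is weakly sequentially complete, an operator which does not fix $\ell_1$ is weakly compact, and so cannot fix $\ell_2$. If $\A$ is atomic, then $L_1(\A)$ has the Schur Property, and contains no copy of $\ell_2$. In both cases $T$ must fix $\ell_1$. If $\A$ is not atomic, $L_1(\A)$ contains a complemented copy of $L_1(0,1)$. Composing the projection with the operator of Proposition \ref{p:example}, we get an operator which fixes $\ell_2$, but not $\ell_1$. By the Dunford--Pettis Property, no copy of $\ell_2$ is complemented in $L_1(\A)$.

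(2) It suffices to make $T(E)$ complemented. If $E$ is isomorphic to $\ell_2$, apply Lemma \ref{l:l2}(1) to $T(E)$. Otherwise $\ell_p$ embeds into $L_q(\B)$, with $p\neq2$. Reflexivity, type, cotype, and (A) show that either $p=q$, or $q<p<2$. For $p=q$, apply (B) to $T(E)$.

(3) If $T$ fixes $\ell_1$, apply (B) to the image. Since $L_1(\A)$ is weakly sequentially complete, the proof of (1) shows that this always happens when $\A$ is finite of type I. Suppose $\A$ is atomic, and $T(E)$ has an $\ell_2$-basis $(y_n)$. View $L_1(\A)$ as a subspace of the trace class. There is a finite rank projection $e$ with $\|ey_n\|+\|y_ne\|\not\to0$, for otherwise a gliding hump argument would produce a subsequence which is an $\ell_1$-basis. The map $y\mapsto(ey,ye)$ takes values in a space isomorphic to a Hilbert space. By Lemma \ref{l:hilb}, $T(E)$ contains a complemented copy of $\ell_2$.

Conversely, suppose $\A$ is neither atomic, nor finite of type I. Then $L_1(\A)$ contains a copy $Z$ of $L_1(0,1)$. This is elementary in the type I case, and otherwise $L_1(\A)$ contains the predual of the hyperfinite II$_1$ factor \cite{Ma}. By Lemma \ref{l:perturb}, there is an operator $T$ mapping a complemented copy of $\ell_2$ isomorphically into $Z$, and vanishing on a complement. The range of $T$ is a reflexive subspace of $Z$. None of its subspaces is complemented in $Z$, let alone in $L_1(\A)$.
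\end{proof}

The first application extends the corresponding results of \cite[Section 4]{OS} to all algebras. Recall that $T\in B(X,Y)$ is \emph{strictly cosingular} if $QT$ is never surjective when $Q$ is a quotient map of $Y$ onto an infinite dimensional space. It is \emph{inessential} if $I+UT$ is Fredholm for every $U\in B(Y,X)$.

\begin{corollary}
Suppose $1<p<\infty$, and $\A$, $\B$ are von Neumann algebras. For $T\in B(L_p(\A),L_p(\B))$, the following are equivalent: $T$ is strictly singular; $T^*$ is strictly singular; $T$ is strictly cosingular; $T$ is inessential.
\end{corollary}

\begin{proof}
If $T$ is not strictly singular, then by Theorem \ref{t:compl}(2) the identity of $\ell_p$ or $\ell_2$ factors through $T$. So $T$ is not inessential, and $T^*$ is not strictly singular. The same argument applies to $T^*$. Finally, strictly singular operators are inessential, and for reflexive spaces $T$ is strictly cosingular if and only if $T^*$ is strictly singular.
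\end{proof}

Pe{\l}czy\'nski \cite{Pe} showed that weakly compact operators into $C(K)$ spaces are strictly cosingular. For $C^*$-algebras, Hilbertian quotients are the only obstruction.

\begin{corollary}
A weakly compact operator $S$ from a Banach space into a $C^*$-algebra $A$ fails to be strictly cosingular if and only if $QS$ is surjective for some $Q\in B(A,\ell_2)$.
\end{corollary}

\begin{proof}
Sufficiency is clear. If $S$ is not strictly cosingular, then $S^*$ is not strictly singular. It is a weakly compact operator on $A^*=L_1(A^{**})$, so it does not fix $\ell_1$. By Theorem \ref{t:main}, $S^*$ is an isomorphism on a copy $E$ of $\ell_2$. Being reflexive, $E$ is weak$^*$ closed, so $E=(A/E_\perp)^*$. The quotient map $Q:A\to A/E_\perp$ then has range isomorphic to $\ell_2$, and $QS$ is surjective.
\end{proof}

\end{document}
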